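\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\sect}[1]{\bigskip\noindent{\large\bfseries #1}\enspace}
\newcommand{\result}[2]{\medskip\noindent\textbf{(#1)}\enspace\emph{#2}\medskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\zb}{\bar z}
\let\eps\varepsilon
\let\hat\widehat

\title{Noncommuting U($N$) fields as non-Abelian fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correspondence between fluids and U(1) gauge fields on noncommuting coordinates is extended to U($N$), exactly and at finite $\theta$. On the plane, a field with $1+\theta\hat F_{12}$ between two positive constants yields a strictly positive matrix density, a covariantly conserved current and an Euler equation. The current is carried by classical particles that obey Wong's equations. The Eulerian gauge field determines the noncommuting one up to a gauge transformation. Positivity, the particle picture and injectivity persist for $\theta$ of any rank, under an explicit bound on the field strength.
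\end{abstract}

\sect{I}
On a space with $[x^i,x^j]=i\theta^{ij}$, a gauge potential is conveniently packaged in the covariant coordinates
\begin{equation}
X^i=x^i+\theta^{ij}\hat A_j ,
\end{equation}
on which gauge transformations act by unitary conjugation. For U(1), these operators behave like the Lagrange coordinates of a fluid, with gauge transformations in the role of relabelings \cite{Sus,JPP}. On the plane the corresponding Euler current is
\begin{equation}\label{weyl}
j^\mu(t,r)=\Tr\,\dot X^\mu\,\delta^2(X-r),\qquad \dot X^0=1,
\end{equation}
with Weyl ordering. Up to constants, its dual is the commutative field strength of the Seiberg-Witten map \cite{SW}, in the exact form found in \cite{OO}. Reviewing these matters, Jackiw asked whether the analogy can be extended to a non-Abelian group \cite{J}. He also described the fluid that one would hope to find: a continuum of particles whose color obeys Wong's equation \cite{Wong,BJLNP}. The present paper answers this question for U($N$).

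Formula (\ref{weyl}) has two shortcomings for this purpose. The trace discards color. Moreover, the density is a Wigner function, with no definite sign, so even for U(1) nothing guarantees that the velocity $j/\rho$ exists. Indeed, at linear order (\ref{weyl}) returns the Weyl symbol of $\hat F_{12}$. If $\hat F_{12}$ is $\eps$ times the projector on the first $K$ even oscillator levels, its norm is $\eps$, while its symbol at the origin is $2\eps K$.

Several related things are known. That U($N$) should describe a fluid with internal states is a familiar expectation; see the review \cite{Poly}. The non-Abelian Seiberg-Witten map has been constructed recursively, in powers of $\theta$ or of the field \cite{series}, and has been solved on special bundles over tori \cite{AD}. In matrix geometry one extracts a commutative gauge field as the Berry connection of coherent states \cite{Berry}. This has been evaluated in symmetric examples and in semiclassical expansions, and it has been related to an asymptotic Seiberg-Witten map \cite{AIK}. I use that same Berry connection. From operator theory I borrow the rigidity argument of Cowen and Douglas \cite{CD}, who showed that a bounded operator in their class is determined by its bundle of eigenvectors. I also borrow the device of differentiating a one-sided resolvent, familiar for bounded hyponormal operators \cite{hypo}.

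What is added here is an exact fluid description, which to my knowledge is new. It involves no expansion and no decay at infinity. Section II orders the $\delta$-function so that the density becomes positive. Section III derives the Euler variables and their equations, and Section IV exhibits the Wong particles. Section V proves that no gauge-invariant information is lost. Section VI treats $\theta$ of higher rank.

\sect{II}
Let $\theta^{12}=\theta>0$ be the only noncommutativity. This includes every purely spatial $\theta^{ij}$ in three space dimensions. Denote the commuting coordinates by $y^\alpha$, with $y^0=t$, and put $D_\alpha=\partial_\alpha-i\hat A_\alpha$. On the Hilbert space $\cH$ define
\begin{equation}
Z=X^1+iX^2,\qquad \Theta=-i[X^1,X^2]=\theta(1+\theta\hat F_{12}).
\end{equation}
I call the field \emph{admissible} if the following hold.
\begin{itemize}
\item[(i)] $Z$ is closed, $Z$ and $Z^\dagger$ have the same domain $\cD$, and $[Z,Z^\dagger]=2\Theta$ as quadratic forms on $\cD$, with
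\begin{equation}\label{hyp}
0<a\le\Theta\le b<\infty .
\end{equation}
\item[(ii)] The $\hat A_\alpha$ preserve $\cD$. The operators $\hat A_\alpha$, $[\hat A_\alpha,Z]$ and $Z(y)-Z(0)$ are bounded, and are smooth in $y$ in the operator norm.
\end{itemize}
The field need not be weak or slowly varying. The excluded value $a=0$ is reached by the constant field $\hat F_{12}=-1/\theta$, at which the Seiberg-Witten map is known to be singular \cite{SW}.

Let $z=r^1+ir^2$ be a point of an ordinary plane, and set
\begin{equation}
T=Z-z,\qquad M=TT^\dagger=T^\dagger T+2\Theta,\qquad R=T^\dagger M^{-1},\qquad P=1-RT .
\end{equation}
Since $M\ge2a$, the operator $R$ is bounded, and
\begin{equation}\label{basic}
TR=1,\qquad R^\dagger R=M^{-1},\qquad PR=0,\qquad \|R\|^2\le\frac1{2a}.
\end{equation}
Thus $P$ is the orthogonal projector on the space $E_z=\ker(Z-z)$ of coherent states. I write $P^\perp=1-P$. Viewed as a map from $\cD$, with its graph norm, onto the dual of $\cD$, the operator $M$ is an isomorphism that depends smoothly on $(y,r)$. Hence $M^{-1}$, $R$ and $P$ are smooth in norm.

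Mark quantities evaluated at a base point $z_*$ with a star. The equation $Zf=zf$ is equivalent to $f=P_*f+(z-z_*)R_*f$. Therefore
\begin{equation}\label{frame}
\psi_z=\bigl(1-(z-z_*)R_*\bigr)^{-1}P_*,\qquad |z-z_*|<\sqrt{2a},
\end{equation}
is holomorphic in $z$ and maps $E_{z_*}$ bijectively onto $E_z$. So the $E_z$ form a vector bundle. For bounded U($N$) potentials on $\cH=L^2(\mathbb R)\otimes\mathbb C^N$ its rank is $N$. The reason is that $T:\cD\to\cH$ is onto and is a compact perturbation of $x^1+ix^2$, whose index is $N$. In general I let $N$ denote the rank. It is assumed finite in Section IV, but may be infinite elsewhere until Section VI.

Extend the derivatives $D_\mu$ to the new directions by $D_i=\partial/\partial r^i$, and define
\begin{equation}
V_\mu=[D_\mu,T].
\end{equation}
Then $V_1=-1$ and $V_2=-i$, while $V\equiv V_0=D_tZ$ is the Lagrange velocity. Differentiating $TP=0$, $P^2=P$ and $M=TT^\dagger$ gives
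\begin{equation}\label{der}
D_\mu P=-RV_\mu P-PV_\mu^\dagger R^\dagger,\qquad
D_\mu M^{-1}=-M^{-1}V_\mu R-R^\dagger V_\mu^\dagger M^{-1}.
\end{equation}
In particular,
\begin{equation}\label{derz}
\partial_zP=RP,\qquad \partial_{\zb}P=PR^\dagger,\qquad
\partial_zM^{-1}=M^{-1}R,\qquad \partial_{\zb}M^{-1}=R^\dagger M^{-1}.
\end{equation}

The ordering of $\delta^2(X-r)$ that I shall use is
\begin{equation}\label{delta}
\Delta(r)=\frac1\pi PM^{-1}=-\frac1\pi\partial_{\zb}R .
\end{equation}
It has both properties expected of a $\delta$-function:
\begin{equation}\label{res}
(Z-z)\Delta=0,\qquad \lim_{\Lambda\to\infty}\int_{|z|<\Lambda}\dd^2r\,\Delta f=f\qquad(f\in\cD).
\end{equation}
The first is immediate. For the second, note that $zRf=-f+Pf+RZf$. This shows that $Rf\to0$ as $|z|\to\infty$ for $f\in\cD$, and hence, by (\ref{basic}), for every $f\in\cH$. Also $\zb Pf=PZ^\dagger f$, so $Pf\to0$. Consequently $zRf\to-f$, uniformly in direction, and Stokes' theorem gives (\ref{res}). One consequence is that the spaces $E_z$ span a dense subspace of $\cH$.

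\sect{III}
The commutative gauge field is the projected connection $\nabla_\mu=PD_\mu$ on $E$. In an orthonormal frame $e$ it reads $\partial_\mu-i\cA_\mu$, with $\cA_\mu=ie^\dagger D_\mu e$. A noncommuting gauge transformation $U$ carries $E$ and $\nabla$ to their counterparts for the transformed field. It therefore changes $\cA_\mu$ by the ordinary U($N$) transformation $e'^\dagger Ue$. This is the defining requirement of an inverse Seiberg-Witten map.

Put $G_{\mu\nu}=i[D_\mu,D_\nu]$. The curvature of a projected connection is $P(G_{\mu\nu}+i[D_\mu P,D_\nu P])P$. Just as in the ADHM construction \cite{CG}, eqs.~(\ref{basic}) and (\ref{der}) turn this into
\begin{equation}\label{gauss}
\cF_{\mu\nu}=P\bigl(G_{\mu\nu}+iV_\mu^\dagger M^{-1}V_\nu-iV_\nu^\dagger M^{-1}V_\mu\bigr)P .
\end{equation}
Now imitate (\ref{weyl}), but restrict to the fiber instead of taking a trace:
\begin{equation}\label{euler}
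\rho=\Delta P,\qquad j=j^1+ij^2=\Delta VP .
\end{equation}
Here $\rho$, $j^1$ and $j^2$ are Hermitian $N\times N$ matrices. Comparison with (\ref{gauss}) shows that $\cF_{12}=-2\pi\rho$, $\cF_{01}=-2\pi j^2$ and $\cF_{02}=2\pi j^1$. For $J^\mu=(\rho,j^1,j^2)$ this is
\begin{equation}\label{dual}
J^\mu=-\frac1{4\pi}\eps^{\mu\nu\lambda}\cF_{\nu\lambda},\qquad \nabla_\mu J^\mu=0,
\end{equation}
where the second equation is the Bianchi identity.

For a classical fluid, $1/\rho$ is the Jacobian of the Lagrange map. The quantum counterpart of this relation follows by writing $M$ in blocks. Since $T^\dagger T$ annihilates $E_z$, the Schur complement formula gives
\begin{equation}\label{schur}
(2\pi\rho)^{-1}=P\Theta P-2P\Theta P^\perp\,(P^\perp MP^\perp)^{-1}P^\perp\Theta P .
\end{equation}
The subtracted term is nonnegative, so $(2\pi\rho)^{-1}\le b$. On the other hand, $M\ge2a$ gives $2\pi\rho\le1/a$. Furthermore, $T^\dagger T\ge2a$ on the complement of $E_z$, so $P^\perp MP^\perp\ge4a$ there. Finally, $P^\perp\Theta P=R[Z,\Theta]P$. We have obtained the first result.

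\result{A}{For every admissible field, the current (\ref{euler}) is gauge covariant and covariantly conserved. At every point its density obeys the matrix inequalities
\begin{equation}\label{bounds}
\frac1{2\pi b}\le\rho\le\frac1{2\pi a},\qquad
0\le P\Theta P-(2\pi\rho)^{-1}\le\frac{\|[Z,\Theta]\|^2}{4a^2},
\end{equation}
the last one whenever $\Theta$ preserves $\cD$ and the commutator is bounded.}

The first pair of bounds is sharp, because constant fields saturate it. In the second pair, $[Z,\Theta]=\theta^3(\hat D_1+i\hat D_2)\hat F_{12}$, where $\hat D_i$ is the noncommuting covariant derivative. So the classical Jacobian formula holds with a relative error of order $\theta^3$. Write $\cF_{12}=F_{12}-1/\theta$. Then a constant field gives the familiar $F_{12}=\hat F_{12}/(1+\theta\hat F_{12})$. At linear order, (\ref{schur}) gives the coherent state average $F_{12}=e^{\theta\partial^2/4}\hat F_{12}$.

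The potentials also have the correct commutative limit. Fix the symbols of $\hat A_\mu$, bounded together with all derivatives, and let $\theta\to0$. Write $Z=x^1+ix^2+\theta\beta$ with $\beta=\hat A_2-i\hat A_1$. Let $R_{\rm v}$ and $e_{\rm v}$ be the vacuum right inverse and the vacuum frame. Then $\chi=(1+\theta R_{\rm v}\beta)^{-1}e_{\rm v}$ is a frame of $E$, with $\chi=e_{\rm v}+O(\sqrt\theta)$ and $e_{\rm v}^\dagger\chi=1$. Also $\chi^\dagger\chi-1$ is $O(\theta)$, and by translation covariance so are its derivatives. The vector $\partial_{\zb}\chi$ lies in $E$. Differentiating $\chi=e_{\rm v}-\theta R_{\rm v}\beta\chi$ with the help of (\ref{delta}) therefore gives
\begin{equation}
\nabla_{\zb}\chi=\chi\bigl(e_{\rm v}^\dagger\partial_{\zb}e_{\rm v}+\tfrac12e_{\rm v}^\dagger\beta\chi\bigr).
\end{equation}
After normalizing the frame, we find $\cA_i=\cA_i^{\rm vac}+\hat A_i(r)+O(\sqrt\theta)$. The corresponding statement for $\cA_\alpha$ follows directly from $\chi=e_{\rm v}+O(\sqrt\theta)$.

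There is an exact Euler equation as well. From (\ref{der}) and (\ref{derz}),
\begin{align*}
\pi\nabla_tj&=P\bigl(M^{-1}D_tV-2M^{-1}VRV-V^\dagger R^\dagger M^{-1}V-R^\dagger V^\dagger M^{-1}V\bigr)P,\\
\nabla_z(PM^{-1}V^2P)&=PM^{-1}(RV^2+V^2R)P,\\
\nabla_{\zb}(PV^\dagger M^{-1}VP)&=P\bigl(R^\dagger V^\dagger M^{-1}V+V^\dagger R^\dagger M^{-1}V\bigr)P .
\end{align*}
In the sum of the three lines, only $PM^{-1}(D_tV+[V,[V,R]])P$ remains on the right. Suppose now that the field solves the noncommuting Yang-Mills equation in $2+1$ dimensions. That equation is $D_t^2X^i=-\theta^{-2}[X^k,[X^k,X^i]]$, or equivalently $D_tV=\theta^{-2}[Z,\Theta]$. The force density is then a gradient, because
\[
PM^{-1}[Z,\Theta]P=PR^\dagger\Theta P=\nabla_{\zb}(P\Theta P).
\]
The result is
\begin{gather}
\nabla_tj+\nabla_z(\Delta V^2P)+\frac1\pi\nabla_{\zb}(PV^\dagger M^{-1}VP)
=-(\nabla_1+i\nabla_2)\,\mathsf p+\Delta\,[V,[V,R]]\,P,\label{mom}\\
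\mathsf p=-\frac{P\Theta P}{2\pi\theta^2}.\nonumber
\end{gather}
The left side is an ordering of $\partial_t(\rho v)+\partial_k(\rho v^kv)$. By (\ref{bounds}), the pressure $\mathsf p$ equals $-(2\pi\theta)^{-2}\rho^{-1}$ up to the stated gradient correction. This is the Chaplygin law, known for the classical membrane \cite{BH}, here with a matrix density. The double commutator is a quantum force, analogous to Madelung's.

\sect{IV}
Positivity of $\rho$ allows us to pass back from the Euler variables to classical trajectories. I use the description of color by a point of a coadjoint orbit, which is standard in mechanics and in kinetic theory \cite{orbit}. Any further commuting coordinates are held fixed.

Choose a gauge, and let $Q$ run over the rank-one projectors on $\mathbb C^N$, that is, over $\mathbb{CP}^{N-1}$. Let $\dd Q$ be the invariant measure of total mass $N$. Define
\begin{equation}
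n^\mu(t,r,Q)=\tr(QJ^\mu),\qquad \mathsf d_\mu=\partial_\mu+\xi_\mu,
\end{equation}
where $\xi_\mu$ is the vector field $\dot Q=i[\cA_\mu,Q]$ on $\mathbb{CP}^{N-1}$. For any matrix field $O$ we have $\mathsf d_\mu\tr(QO)=\tr(Q\nabla_\mu O)$. Hence (\ref{dual}) gives $\mathsf d_\mu n^\mu=0$. Each $\xi_\mu$ preserves $\dd Q$. It follows that the vector field $n^\mu\mathsf d_\mu$ is divergence free with respect to $\dd t\,\dd^2r\,\dd Q$.

By (A), $n^0\ge1/(2\pi b)$, so the integral curves can be parameterized by time. Calling them $(\mathsf X(t),Q(t))$, we have
\begin{equation}\label{wong}
\dot{\mathsf X}^i=\frac{n^i}{n^0},\qquad
\dot Q=i\dot{\mathsf X}^\mu[\cA_\mu,Q],\qquad
\tr(Q\cF_{\mu\nu})\,\dot{\mathsf X}^\nu=0 .
\end{equation}
The second equation is Wong's equation for the color. The third follows from the duality (\ref{dual}). It is Wong's force law with the inertial term omitted, as befits particles in the lowest Landau level.

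The curves exist for as long as the field does. To see this, let $Q$ project on the unit vector $f\in E_z$. The Cauchy-Schwarz inequality gives
\[
|\dot{\mathsf X}|=\frac{|\langle f,M^{-1}Vf\rangle|}{\langle f,M^{-1}f\rangle}\le\sqrt{b/a}\;\|V\|,
\]
and the color space is compact. Thus (\ref{wong}) defines diffeomorphisms of $\mathbb R^2\times\mathbb{CP}^{N-1}$ that transport the measure $n^0\,\dd^2r\,\dd Q$. Label the particles by their initial data $\zeta$, with the initial measure $\dd m(\zeta)$. The identity $\int\dd Q\,Q\tr(QO)=(O+\tr O)/(N+1)$ then yields the second result.

\result{B}{Every admissible field of finite rank defines a smooth classical flow of Wong particles (\ref{wong}), with a positive label measure, such that
\begin{equation}\label{part}
\int\dd m(\zeta)\;Q(t,\zeta)\,\dot{\mathsf X}^\mu(t,\zeta)\,\delta^2\bigl(\mathsf X(t,\zeta)-r\bigr)
=\frac{J^\mu+\tr J^\mu}{N+1}.
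\end{equation}}

So $\tr J^\mu$ is the number current of these particles, and the SU($N$) part of $J^\mu$ is $N+1$ times their color current. The left side of (\ref{part}) is the particle-based non-Abelian current of \cite{J,BJLNP}, with the label extended to include the initial color. As in the Abelian correspondence, current and gauge field are tied together by the Chern-Simons relation (\ref{dual}).

The extension of the label is needed. The models of \cite{BJLNP} have one stream, or one for each Cartan generator, and so the matrices $J^\mu$ commute at each point. But consider $N=2$, $\hat A_0=0$ and $X^i=x^i+t\sigma^i$, which is admissible for small $t$. At $t=0$ this gives $j^i=\sigma^i/(2\pi\theta)$, and these do not commute.

\sect{V}
For the fluid to be a description of the noncommuting field, it must retain all of the gauge-invariant content. It does.

\result{C}{If the connections $\nabla$ and $\nabla'$ of two admissible fields are gauge equivalent, then so are the fields. That is, there is a norm-smooth unitary $U(y)$ with $Z'=UZU^\dagger$ and $D'_\alpha=UD_\alpha U^\dagger$.}

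The hypothesis is that there are unitaries $u:E\to E'$ that commute with parallel transport. Extended by zero, they are smooth in norm, since the transports are.

First fix $y$. This part follows the idea of \cite{CD}. Take the frame (\ref{frame}) and put $\psi'_z=u\psi_z$. Then $P'\partial_{\zb}\psi'=uP\partial_{\zb}\psi=0$. Also $P'^\perp\partial_{\zb}\psi'=0$, by (\ref{derz}). So $\psi'$ is holomorphic. The functions $\psi_w^\dagger\psi_z$ and $\psi_w'^\dagger\psi'_z$ are holomorphic in $(\bar w,z)$ and agree for $w=z$. Hence they agree everywhere, and $U\psi_z=\psi'_z$ defines an isometry.

By analytic continuation, a vector orthogonal to $E_z$ for all $z$ in a disc is orthogonal to every $E_z$. It then vanishes, by (\ref{res}). The same holds for $E'$, so $U$ is unitary. Continuation also shows that $U=u$ on every $E_z$, which determines $U$ uniquely.

Thus $UZ=Z'U$ on the span of the coherent states. This span is a core for $Z$. Indeed, take $z_*=0$. The identity $f=P_*f+R_*Zf$ shows that the graph norm is equivalent to $\|P_*f\|+\|Zf\|$. The span contains $E_0$, and its image under $Z$ is dense, so any $f\in\cD$ can be approximated in this norm. The same is true of $Z'$. Therefore $Z'=UZU^\dagger$, domains included.

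It remains to control the dependence on $y$, which need not be analytic. I shall need the following inequality. Scale $Z$ so that $2a=1$, keep $z_*=0$, and put $L=Z^\dagger Z$. Let $H$ be a bounded Hermitian operator that preserves $\cD$. Then, for $\eta>0$,
\begin{equation}\label{poinc}
\|[Z,H]\|\le\eta,\quad\|P_*HP_*\|\le\eta\qquad\Longrightarrow\qquad \pm H\le\eta\,(3+2L).
\end{equation}

This is proved by a maximum principle. Let $\lambda$ be the top of the spectrum of $K=H-2\eta L$. We may suppose $\lambda>0$. Choose a sequence of unit vectors $f$ in the domain of $L$ with $(K-\lambda)f\to0$. Then $Lf$ stays bounded, and $Zf\in\cD$. We have
\begin{align*}
\langle Zf,HZf\rangle&\ge\operatorname{Re}\langle Lf,Hf\rangle-\eta\|Zf\|,\\
\|Z^2f\|^2&=\|Lf\|^2-2\langle Zf,\Theta Zf\rangle\le\|Lf\|^2-\|Zf\|^2 .
\end{align*}
Combining these,
\[
\lambda\|Zf\|^2\ge\langle Zf,KZf\rangle\ge\operatorname{Re}\langle Lf,Kf\rangle-\eta\|Zf\|+2\eta\|Zf\|^2 .
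\]
Since $\langle Lf,Kf\rangle=\lambda\|Zf\|^2+o(1)$, it follows that $\|P_*^\perp f\|\le\|Zf\|\le\frac12+o(1)$. Now expand $\langle f,Kf\rangle$ in $P_*f$ and $P_*^\perp f$, using $\|P_*^\perp HP_*\|=\|R_*[Z,H]P_*\|\le\eta$. This gives $\lambda\le\eta+\eta+\lambda/4$, so $\lambda<3\eta$. The same argument applies to $-H$, and (\ref{poinc}) is proved.

Now take a coordinate line in $y$, with parameter $\tau$, and gauge both potentials along it to zero. By (ii), $Z(\tau)-Z(0)$ remains bounded and smooth. We must show that $U(\tau)$ is constant.

Because $u$ is parallel, $\psi_z^\dagger\dot\psi_z=\psi_z'^\dagger\dot\psi'_z$. Continuing off the diagonal as before gives $U\dot\psi_z=\dot\psi'_z$. Together with $T\dot\psi_z=-\dot Z\psi_z$, this gives $U\dot Z=\dot Z'U$. Let
\[
B=U(\tau)^\dagger U(\tau+h)-1 .
\]
Expand $Z(\tau)$, $Z'(\tau)$, $\psi_0(\tau)$ and $\psi'_0(\tau)$ about the point $\tau+h$. The operator $U(\tau+h)$ intertwines the terms of orders zero and one. Consequently $[Z(\tau),B]$, $[Z(\tau)^\dagger,B]$ and $BP_*(\tau)$ are all $O(h^2)$ in norm.

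Apply (\ref{poinc}) to the Hermitian and anti-Hermitian parts of $B$. We find $\langle f,Bg\rangle=O(h^2)$ for all $f,g\in\cD$. For $f'\in\cD'$, choose $f=U(\tau)^\dagger f'$. This shows that $\langle f',U(\tau)g\rangle$ has zero derivative at every $\tau$, so $U(\tau)$ is constant. In the original gauges, $U$ therefore commutes with parallel transport along all coordinate lines. That makes it smooth, and completes the proof of (C).

For U(1) the statement is especially simple. The density $\rho(r)$ alone determines the operators $X^i$ up to a unitary transformation, however strong the field. To recover them, solve $\partial_z\partial_{\zb}\log k=\pi\rho$ for $k>0$, continue $k(\zb,z)$ to $k(\bar w,z)$, and put $\langle\psi_w,\psi_z\rangle=k(\bar w,z)$ and $Z\psi_z=z\psi_z$.

\sect{VI}
Now let $\theta^{ij}$ have rank $2n$. Choose coordinates in which it consists of $n$ blocks with $\theta^{2k-1,2k}=1$, and take $\cH=L^2(\mathbb R^n)\otimes\mathbb C^N$. Let $\fB$ be the algebra of bounded operators $O$ for which $e^{i\kappa\cdot x}Oe^{-i\kappa\cdot x}$ is norm-smooth in $\kappa$. It contains the Weyl quantization of every matrix function that is bounded together with all its derivatives \cite{CV}. Its elements preserve the Schwartz space and the domains of $x^i$ and of $x^{2k-1}+ix^{2k}$, and $[x^i,\fB]\subset\fB$. Algebraic identities below are understood on Schwartz vectors.

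\result{D}{Let the potentials be smooth $\fB$-valued functions of $y$, of any size, and suppose that
\begin{equation}\label{small}
\|\hat F_{ij}\|\le\frac1{12n}\qquad(1\le i,j\le2n).
\end{equation}
Then there is a smooth, gauge-covariant family of rank-$N$ projectors $p(y,r)$, $r\in\mathbb R^{2n}$, with the following properties. The connection $pD_\mu$ determines the noncommuting field up to a gauge transformation. The matrix $\tr(Q\cF_{ij})$ is invertible for every $Q$. The equations of Wong define a global flow with the conserved positive density $|\operatorname{Pf}\tr(Q\cF_{ij})|/(2\pi)^n$.}

The order $1/n$ in (\ref{small}) is natural, since a constant Abelian field with components of size at most $1/n$ can already make $[X^i,X^j]$ degenerate.

The idea is to eliminate one plane at a time. Suppose that after $s$ steps we have projectors $1=p_0\ge p_1\ge\dots\ge p_s$ in $\fB$, smooth in $y$ and $r^1,\dots,r^{2s}$. Suppose also that we have Hermitian operators $X_s^i\in x^i+\fB$, for $i>2s$, that commute with all these projectors. On $p_s\cH$ define
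\[
D_A=p_s\,\partial/\partial r^A\quad(A\le2s),\qquad D_A=-iX_s^A\quad(A>2s).
\]
In the vacuum, $G_{AB}=i[D_A,D_B]$ is block diagonal, with entry $-1$ in the first $s$ planes and $+1$ in the others. Let $g_{AB}$ be the deviation from these values. I claim that
\begin{equation}\label{ind}
\|g_{AB}\|\le w_Aw_B\,\eps_s,\qquad \eps_s=\frac1{12n-4s},
\end{equation}
where $w_A=2$ for $A\le2s$ and $w_A=1$ otherwise. For $s=0$ this is (\ref{small}).

Given (\ref{ind}), the operator $Z=X_s^{2s+1}+iX_s^{2s+2}$ on $p_s\cH$ satisfies (\ref{hyp}) with $a=1-\eps_s$ and $b=1+\eps_s$. The space $p_s\cH$ moves with the parameters. Locally it can be held fixed by the smooth unitary $W\in\fB$ that solves $\dot W=[\dot p_s,p_s]W$ along rays. This changes $Z$ only by a smooth element of $\fB$, so Section II applies. Let $p_{s+1}$ be the resulting projector $P$. Counting the translations $\kappa$ among the parameters shows that $P\in\fB$. Put
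\[
X^i_{s+1}=PX_s^iP+P^\perp X_s^iP^\perp .
\]
This differs from $X_s^i$ by an element of $\fB$, and it commutes with $p_1,\dots,p_{s+1}$.

The derivation of (\ref{gauss}) holds equally for the derivations $-iX_s^A$. So (\ref{gauss}) gives the new $G_{AB}$. For an index $A$ outside the plane being eliminated,
\[
V_A=g_{A,2s+1}+ig_{A,2s+2},\qquad \|V_A\|\le2w_A\eps,
\]
where $\eps=\eps_s$. The two new derivatives have $\|V\|=1$, and $\|M^{-1}\|\le1/(2-2\eps)$. The new deviations are therefore bounded by
\[
w_Aw_B\Bigl(\eps+\frac{4\eps^2}{1-\eps}\Bigr),\qquad
\frac{2w_A\eps}{1-\eps},\qquad \frac{\eps}{1-\eps},
\]
according as zero, one or two of the indices are new. The last bound uses (\ref{bounds}). Since
\[
\frac\eps{1-\eps}\le\eps+\frac{4\eps^2}{1-\eps}\le\frac\eps{1-4\eps}=\eps_{s+1},
\]
the claim (\ref{ind}) follows by induction. We set $p=p_n$.

The same recursion identifies the map. Because $M^{-1}P=\frac12P+O(\eps)$, to first order each step only compresses the $g_{AB}$ and removes the factor $\theta^{ij}$ from indices in the eliminated plane. Restoring units, $\cF_{ij}=(\theta^{-1})_{ij}+p\hat F_{ij}p+O(\theta\|\hat F\|^2)$.

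Next I show that $p$ has rank $N$. Let $T_k$ be the operator $Z-z$ of the $k$th step, regarded on all of $\cH$. Introduce fermion oscillators $c_1,\dots,c_n$, and set
\[
d_k=c_k^\dagger T_k+c_kT_k^\dagger,\qquad d=\sum_k\ell^{\,n-k}d_k\qquad(\ell>0).
\]
The operator $d$ is a bounded perturbation of its vacuum version. That version is self-adjoint with compact resolvent, and its kernel consists of $N$ states without fermions. So $d$ has index $N$, with respect to fermion parity.

Let $\Pi_k$ be $p_k$ times the projector on states with the first $k$ fermion modes empty. Every $d_l$ commutes with every $\Pi_k$, and $d_l\Pi_k=0$ for $l\le k$. On the range of $\Pi_{k-1}-\Pi_k$ we have $d_k^2\ge2(1-\eps_{k-1})\ge1$. The anticommutators $\{d_l,d_{l'}\}$ with $l\ne l'$ are bounded, since they involve only commutators of the $T$'s and their adjoints. Hence $d^2\ge\ell^{2(n-k)}(1-C/\ell)$ on this range, for $\ell\ge1$ and some constant $C$. For large $\ell$, the kernel of $d$ is therefore exactly the range of $\Pi_n$. That range is even, so the rank of $p$ equals the index $N$.

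Injectivity follows by descending induction on $s$. Suppose that there are unitaries $p_{s+1}\cH\to p'_{s+1}\cH$ that commute with the parallel transports and intertwine the groups $e^{i\tau X^i_{s+1}}$, $i>2s+2$. For $s+1=n$ this is the hypothesis. Section V, which allowed infinite rank, supplies unitaries $U:p_s\cH\to p'_s\cH$. They commute with parallel transport and intertwine $Z$, and hence they intertwine both coordinates of the eliminated plane.

For each remaining coordinate, apply the last part of Section V to the derivative $\partial_\tau-iX_s^i$, with $\tau$-independent data. Its transport is $e^{i\tau X_s^i}$, and its projected transport is $e^{i\tau X^i_{s+1}}$. The operator $e^{-i\tau X_s^i}Ze^{i\tau X_s^i}-Z$ is bounded and smooth, as that argument requires. We conclude that $U$ intertwines $e^{i\tau X_s^i}$ as well. At $s=0$ this is the gauge equivalence of the two fields.

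Finally we construct the particles. By (\ref{ind}), the real antisymmetric matrix $\omega_{ij}=\tr(Q\cF_{ij})$ differs from its vacuum value by at most $1/(2n)$ in each entry. The difference thus has norm at most $1-1/(2n)$, while the vacuum matrix is orthogonal. So $\omega_{ij}$ is invertible, and its inverse has norm at most $2n$.

Holding any other commuting coordinates fixed, put $\omega_{\mu\nu}=\tr(Q\cF_{\mu\nu})$ and
\begin{equation}
n^\mu\propto\eps^{\mu\nu_1\dots\nu_{2n}}\,\omega_{\nu_1\nu_2}\cdots\omega_{\nu_{2n-1}\nu_{2n}},\qquad
n^0=\frac{|\operatorname{Pf}\omega_{ij}|}{(2\pi)^n}>0 .
\end{equation}
The Bianchi identity gives $\mathsf d_{[\mu}\omega_{\nu\lambda]}=0$, whence $\mathsf d_\mu n^\mu=0$. Also $\omega_{\mu\nu}n^\nu=0$ identically. Iteration of (\ref{gauss}) bounds $\cF_{0i}$ uniformly in $r$, so the velocity $n^i/n^0$ is bounded. The argument of Section IV now gives a global flow obeying (\ref{wong}). Integration by parts in $Q$ shows that its color current $\int\dd Q\,Q\,n^\mu$ is covariantly conserved. This completes the proof of (D).

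\sect{VII}
Some limits of these results should be noted. The map is injective on gauge orbits, but it is not onto. Its image is real analytic in $r$, and at linear order it contains a Gaussian smoothing. It is therefore not the Weyl-ordered solution of the Seiberg-Witten differential equation. It depends on a choice of complex coordinate in each plane and, for $n>1$, on the order in which the planes are eliminated. The latter is reminiscent of the dependence of the usual map on a path in $\theta$-space.

The Euler equation (\ref{mom}) has been derived only in $2+1$ dimensions, and the constant 12 in (\ref{small}) is not claimed to be optimal. Fields for which $\Theta$ fails to be strictly positive, such as the projector solitons, are not covered. There the dimension of $E_z$ can jump, and one may expect the fluid to acquire pointlike components.

\begin{thebibliography}{99}
\bibitem{Sus} L. Susskind, hep-th/0101029.
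\bibitem{JPP} R. Jackiw, S.-Y. Pi and A. P. Polychronakos, hep-th/0206014.
\bibitem{SW} N. Seiberg and E. Witten, hep-th/9908142.
\bibitem{OO} H. Liu, hep-th/0011125; Y. Okawa and H. Ooguri, hep-th/0104036; S. Mukhi and N. V. Suryanarayana, hep-th/0104045; H. Liu and J. Michelson, hep-th/0104139.
\bibitem{J} R. Jackiw, \emph{Noncommuting fields and non-Abelian fluids}, hep-th/0305027. The U($N$) problem is also raised in A. P. Polychronakos, hep-th/0206013.
\bibitem{Wong} S. K. Wong, Nuovo Cimento A \textbf{65}, 689 (1970).
\bibitem{BJLNP} B. Bistrovic, R. Jackiw, H. Li, V. P. Nair and S.-Y. Pi, hep-th/0210143.
\bibitem{Poly} A. P. Polychronakos, \emph{Noncommutative fluids}, arXiv:0706.1095; see also hep-th/0411065.
\bibitem{series} B. Jur\v co, P. Schupp and J. Wess, hep-th/0102129; K. \"Ulker and B. Yap\i\c skan, arXiv:0712.0506; C. P. Martin, arXiv:1206.2814.
\bibitem{AD} P. Aschieri and A. Deser, arXiv:1809.05426.
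\bibitem{Berry} D. Berenstein and E. Dzienkowski, arXiv:1204.2788; T. Asakawa, G. Ishiki, T. Matsumoto, S. Matsuura and H. Muraki, arXiv:1804.00161; G. Ishiki, T. Matsumoto and H. Muraki, arXiv:1804.00900; H. C. Steinacker, arXiv:2009.03400.
\bibitem{AIK} H. Adachi, G. Ishiki and S. Kanno, arXiv:2311.14984; see also S. Terashima, hep-th/0505184.
\bibitem{CD} M. J. Cowen and R. G. Douglas, Acta Math. \textbf{141}, 187 (1978).
\bibitem{hypo} K. F. Clancey, Integral Equations Operator Theory \textbf{7}, 441 (1984); M. Martin and M. Putinar, \emph{Lectures on Hyponormal Operators} (Birkh\"auser, Basel, 1989).
\bibitem{CG} E. Corrigan and P. Goddard, Ann. Phys. \textbf{154}, 253 (1984).
\bibitem{BH} M. Bordemann and J. Hoppe, Phys. Lett. B \textbf{317}, 315 (1993).
\bibitem{orbit} S. Sternberg, Proc. Natl. Acad. Sci. USA \textbf{74}, 5253 (1977); A. Weinstein, Adv. Math. \textbf{37}, 239 (1980); U. Heinz, Phys. Rev. Lett. \textbf{51}, 351 (1983).
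\bibitem{CV} A. P. Calder\'on and R. Vaillancourt, J. Math. Soc. Japan \textbf{23}, 374 (1971).
\end{thebibliography}

\end{document}
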